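\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newtheorem{hyp}[equation]{Hypotheses}
\newtheorem{rem}[equation]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\rgldim}{rgldim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\GrMod}{GrMod}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Cocycle twists of algebras via matrix rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a connected graded algebra over a field $k$ with a compatible grading by a finite group $G$, and let $A^{G,\mu}$ be its twist by a normalised 2-cocycle $\mu$. Davies proved that $A$ is strongly noetherian, AS-regular, Koszul, Auslander regular or Cohen-Macaulay exactly when $A^{G,\mu}$ is, for $k$ algebraically closed and $G$ abelian of order invertible in $k$. We give a short proof, valid for every field and every finite group. A matrix ring over either algebra is a finite free extension of the other. This yields an exact functor between their module categories, from which all five properties can be read off.
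\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

\subsection{Overview}
This paper gives a simpler proof of the main theorem on cocycle twists in Davies's thesis \cite[Theorem 1.1.14]{Dthesis}; see also \cite[Theorem 1.2]{Dpaper}. We recall the construction first.

Let $k$ be a field, $G$ a finite group with identity $e$, and $A=\bigoplus_{g\in G}A_g$ a $G$-graded $k$-algebra. A \emph{normalised 2-cocycle} is a map $\mu\colon G\times G\to k^\times$ such that
\begin{equation}\label{eq: cocycle}
\mu(g,h)\mu(gh,l)=\mu(g,hl)\mu(h,l),\qquad \mu(e,g)=\mu(g,e)=1
\end{equation}
for all $g,h,l\in G$. The \emph{cocycle twist} $A^{G,\mu}$ is the vector space $A$ with the product $a\ast b=\mu(g,h)ab$ for $a\in A_g$ and $b\in A_h$. The properties named below are defined in \S\ref{sec: preservation}.

\begin{thm}\label{thm: main}
Suppose that $A$ is also connected graded and that each $A_g$ is an $\N$-graded subspace. Then $A$ and $A^{G,\mu}$ have equal Hilbert series, and each of the following holds for one of them exactly when it holds for the other:
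\begin{itemize}
\item[(i)] being strongly noetherian;
\item[(ii)] being AS-regular of a given global dimension $d$;
\item[(iii)] being Koszul;
\item[(iv)] being Auslander regular;
\item[(v)] being Cohen-Macaulay.
\end{itemize}
\end{thm}

In \cite{Dthesis} the field is algebraically closed, and $G$ is an abelian group of order invertible in $k$ that acts on $A$ by graded automorphisms. After $G$ is identified with its character group, the isotypic components of $A$ form a $G$-grading by $\N$-graded subspaces. So Theorem \ref{thm: main} contains Davies's theorem. His proofs of (iv) and (v) take $A$ to be noetherian, which we do not need.

\subsubsection*{Earlier proofs}
Write $B=A^{G,\mu}$, and let $kG_\mu$ be the twisted group algebra. Davies uses the two extensions
\[
A\ \hookrightarrow\ A\otimes kG_\mu\ \hookleftarrow\ B.
\]
He lifts a property from $A$ to the middle ring and then brings it down to $B$. The lifting rests on results about crossed products, which differ from one property to the next: they are taken from \cite{MR} for global dimension, from \cite{AB} and \cite{Lorenz} for the grade and GK dimension of modules, and from \cite{Yi} for the Auslander condition. The descent uses \cite{ASZ}, \cite{BL} and \cite{Teo}, among others.

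Some of the properties have been treated for more general twists. Zhang \cite{Zhang} and Montgomery \cite{Mont} proved the invariance of the noetherian property. Chirvasitu and Smith \cite{CS} independently obtained results that include (ii) and (iii), working with equivariant modules and torsors over finite-dimensional Hopf algebras. For twists over arbitrary Hopf algebras, see \cite{HNUVVW} on $N$-Koszul AS-regular algebras and \cite{JH} on Koszul algebras. We consider finite groups only.

\subsubsection*{The method}
We use the single extension
\[
\theta\colon A\ \hookrightarrow\ M_n(B),\qquad n=|G|,
\]
which is free of finite rank on both sides. Its upper ring is Morita equivalent to $B$, so nothing has to be lifted. Properties descend from $B$ to $A$, and the converse is the same statement for $\mu^{-1}$. The cocycle enters only in the short Lemma \ref{lem: free}. After that we need elementary homological algebra and one standard fact, that the global dimension of a connected graded algebra is the projective dimension of $k$.

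The ingredients have precedents. The map $\theta$ is the embedding of \cite[Lemma 3.6]{BB}, applied to $B$ and $\mu^{-1}$, followed by the regular representation of the twisted group algebra. For trivial $\mu$ it is familiar from the duality theory of graded rings \cite{CM,Quinn}. For the Klein four-group, Davies uses $2\times2$ versions of it in both directions to construct and compare fat point modules \cite[\S3.3]{Dthesis}. The adjunction in Proposition \ref{prop: functor}(ii) is the usual one for a Frobenius bimodule; related transfer results appear in \cite{Kadison,SZ,Zhao}. Our contribution is the observation that $\theta$ alone proves the whole theorem.

\subsubsection*{Contents}
In \S\ref{sec: construction} we construct $\theta$ and the functor it defines. In \S\ref{sec: preservation} we apply this functor to each property in turn.

\subsection{Basic conventions and notation}
Algebras are associative and unital, and need not be finitely generated. The symbol $\otimes$ means $\otimes_k$. Modules are right modules unless we say otherwise, and f.g.\ stands for finitely generated.

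An algebra $A=\bigoplus_{d\in\N}A_d$ is \emph{connected graded} if $A_0=k$ and each $A_d$ is finite-dimensional. Then $k$ also denotes the module $A/A_{\geq1}$. We write $\GrMod(A)$ for the category of $\Z$-graded modules and degree-preserving maps, and set $M[j]_d=M_{d+j}$.

The \emph{grade} and \emph{GK dimension} of an $A$-module $M$ are
\[
j_A(M)=\inf\{i:\Ext^i_A(M,A)\neq0\},\qquad
\GKdim M=\sup_{U,W}\ \limsup_{d\to\infty}\frac{\log\dim_k UW^d}{\log d}.
\]
Here $U\subseteq M$ and $W\subseteq A$ run over the finite-dimensional subspaces with $1\in W$. We put $\GKdim A=\GKdim A_A$.

\section{Construction of the functor}\label{sec: construction}

We work under one of two sets of assumptions.

\begin{hyp}[General case]\label{hyp: general}
The group $G$ has finite order $n$, the $k$-algebra $A$ is $G$-graded, $\mu$ is a normalised 2-cocycle, and $B=A^{G,\mu}$.
\end{hyp}

\begin{hyp}[Connected graded case]\label{hyp: graded}
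Hypotheses \ref{hyp: general} hold, $A$ is connected graded, and each $A_g$ is an $\N$-graded subspace.
\end{hyp}

\begin{rem}\label{rem: symmetry}
The algebra $B$ has the same $G$-grading as $A$. Under Hypotheses \ref{hyp: graded} it also has the same $\N$-grading, and hence the same Hilbert series. Since $A=B^{G,\mu^{-1}}$, both sets of hypotheses are symmetric in $A$ and $B$. It is therefore enough to transfer each property in one direction.
\end{rem}

Let $V=k^n$ be the space of column vectors, with standard basis $\{v_l:l\in G\}$. Define $\rho(g)\in \mathrm{GL}_n(k)$ by $\rho(g)v_l=\mu(g,l)^{-1}v_{gl}$. By \eqref{eq: cocycle},
\begin{equation}\label{eq: rho}
\rho(e)=1,\qquad \rho(g)\rho(h)=\mu(g,h)^{-1}\rho(gh).
\end{equation}
Define a linear map $\theta\colon A\to M_n(B)=B\otimes M_n(k)$ by $\theta(a)=a\otimes\rho(g)$ for $a\in A_g$. Let $P=B\otimes V$ be the space of columns of length $n$ over $B$, and let $Q$ be the space of rows.

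\begin{lemma}\label{lem: free}
The map $\theta$ is an algebra homomorphism, so that $P$ is an $(A,B)$-bimodule and $Q$ is a $(B,A)$-bimodule. The standard basis vectors form a basis of $P$ as a left $A$-module, and of $Q$ as a right $A$-module.
\end{lemma}

\begin{proof}
We have $\theta(1)=1$. For $a\in A_g$ and $b\in A_h$, equation \eqref{eq: rho} gives
\[
\theta(a)\theta(b)=\mu(g,h)ab\otimes\rho(g)\rho(h)=ab\otimes\rho(gh)=\theta(ab).
\]
The map $A\otimes V\to P$ sending $a\otimes v$ to $\theta(a)v$ acts on $A_g\otimes V$ as $\mathrm{id}\otimes\rho(g)$, so it is bijective. The same argument applies to rows.
\end{proof}

Multiplying rows by columns gives bimodule isomorphisms $\Hom_B(P,B)\cong Q$ and $\Hom_B(Q,B)\cong P$. For a right $A$-module $M$ and a left $A$-module $L$, define $B$-modules
\[
F(M)=M\otimes_AP,\qquad F(L)=Q\otimes_AL.
\]
Every argument below applies to the other side on interchanging rows and columns, so we treat one side only.

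By Lemma \ref{lem: free}, $F(M)=M\otimes V$ as a vector space, naturally in $M$. For $b\in B_g$ and $v\in V$ we have $vb=\theta(b)\rho(g)^{-1}v$ in $P$. The action of $B$ on $F(M)$ is therefore
\begin{equation}\label{eq: action}
(m\otimes v)\cdot b=mb\otimes\rho(g)^{-1}v\qquad(m\in M,\ v\in V,\ b\in B_g).
\end{equation}

\begin{prop}\label{prop: functor}
Assume Hypotheses \ref{hyp: general}, and let $M$ be any $A$-module.
\begin{itemize}
\item[(i)] The functor $F$ is exact, $F(A)\cong B^n$, and $F(M)=0$ only if $M=0$. It takes free, projective and f.g.\ modules to modules of the same kind.
\item[(ii)] For all $i\geq0$ there is an isomorphism of left $B$-modules
\[
\Ext^i_B(F(M),B)\cong F\big(\Ext^i_A(M,A)\big).
\]
In particular, $j_B(F(M))=j_A(M)$.
\item[(iii)] $\GKdim F(M)=\GKdim M$. In particular, $\GKdim B=\GKdim A$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The first sentence follows from $F(M)=M\otimes V$ and $F(A)=P$. The second then follows because $F$ commutes with direct sums.

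(ii) Let $X$ be a free resolution of $M$. By (i), $F(X)$ is a free resolution of $F(M)$. There are isomorphisms of complexes of left $B$-modules
\[
\Hom_B(X\otimes_AP,B)\cong\Hom_A(X,Q)\cong Q\otimes_A\Hom_A(X,A).
\]
The first is adjunction, and the second holds because $Q_A$ is free of finite rank. Now take cohomology, which commutes with the exact functor $Q\otimes_A-$. The equality of grades follows since $F$ kills no non-zero module.

(iii) Enlarging subspaces if necessary, we may compute both dimensions using only $G$-graded $W$, and using only subspaces of $F(M)$ of the form $U\otimes V$. Each $\rho(g)$ is invertible, so \eqref{eq: action} gives $(U\otimes V)\cdot W=UW\otimes V$. Multiplying $U\otimes V$ by $W$ a total of $d$ times thus yields $UW^d\otimes V$, which has dimension $n\dim_k UW^d$. The factor $n$ does not affect the limit. For the last claim take $M=A$.
\end{proof}

\begin{rem}\label{rem: graded}
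Under Hypotheses \ref{hyp: graded}, place $V$ and $M_n(k)$ in degree $0$. Then $\theta$ preserves degrees, so $F$ is also a functor on graded modules. By \eqref{eq: action}, $B_{\geq1}$ annihilates $F(k)$, and hence
\begin{equation}\label{eq: trivial}
F(k)\cong k^n .
\end{equation}
For graded $M$, the proof of Proposition \ref{prop: functor}(ii) works equally well with graded $\Hom$ and $\Ext$. Either version of $\Ext$ may therefore be used in Definition \ref{def: as} below.
\end{rem}

\section{Preservation of properties}\label{sec: preservation}

We start with chain conditions. An algebra $A$ is \emph{strongly noetherian} if $A\otimes R$ is noetherian for every commutative noetherian $k$-algebra $R$.

\begin{prop}\label{prop: noeth}
Under Hypotheses \ref{hyp: general}, $A$ is strongly noetherian if and only if $B$ is.
\end{prop}

\begin{proof}
The map $I\mapsto F(I)=I\otimes V$ takes a strictly increasing chain of right ideals of $A$ to a strictly increasing chain of submodules of $F(A)\cong B^n$. So $A$ is right noetherian if $B$ is, and likewise on the left. Apply this to the algebra $A\otimes R$, graded by the subspaces $A_g\otimes R$, whose twist is $B\otimes R$.
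\end{proof}

\subsection{AS-regularity}

\begin{defn}\label{def: as}
A connected graded algebra $A$ is \emph{AS-regular of dimension $d$} if $\GKdim A<\infty$, $\gldim A=d$, and $A$ satisfies the \emph{AS-Gorenstein} condition: $\Ext^d_A(k,A)\cong k$ and $\Ext^i_A(k,A)=0$ for $i\neq d$. The last condition may be imposed on either side or on both.
\end{defn}

We use the following standard fact, for which see \cite{Berger}. The left and right global dimensions of a connected graded algebra are both equal to the projective dimension of the trivial module $k$.

\begin{prop}\label{prop: as}
Under Hypotheses \ref{hyp: graded}, $\gldim A=\gldim B$. Moreover, $A$ is AS-regular of dimension $d$ if and only if $B$ is.
\end{prop}

\begin{proof}
By \eqref{eq: trivial}, $F$ takes a projective resolution of $k_A$ to a projective resolution of $(k_B)^n$. Hence $\pdim k_B\leq\pdim k_A$, and by symmetry the global dimensions agree. The GK dimensions agree by Proposition \ref{prop: functor}(iii). Finally, Proposition \ref{prop: functor}(ii) with $M=k$ reads
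\[
\Ext^i_B(k,B)^n\cong F\big(\Ext^i_A(k,A)\big).
\]
If $A$ is AS-Gorenstein, the right-hand side is $k^n$ for $i=d$ and is zero otherwise. Thus $\Ext^d_B(k,B)\cong k$, and $\Ext^i_B(k,B)=0$ for $i\neq d$.
\end{proof}

\subsection{The Koszul property}

\begin{defn}
A connected graded algebra $A$ is \emph{Koszul} if $\Ext^i_{\GrMod(A)}(k,k[j])=0$ whenever $j\neq-i$.
\end{defn}

\begin{prop}\label{prop: koszul}
Under Hypotheses \ref{hyp: graded}, $A$ is Koszul if and only if $B$ is.
\end{prop}

\begin{proof}
The graded $A$-module $\Hom_B(P,k)$ is $n$-dimensional and lies in degree $0$, so it is $k^n$. Let $X$ be a graded free resolution of $k_A$. Then $X\otimes_AP$ is a graded free resolution of $(k_B)^n$, and adjunction gives
\[
\Hom_{\GrMod(B)}(X\otimes_AP,k[j])\cong\Hom_{\GrMod(A)}(X,k[j])^n.
\]
Taking cohomology, we obtain $\Ext^i_{\GrMod(B)}(k,k[j])^n\cong\Ext^i_{\GrMod(A)}(k,k[j])^n$ for all $i$ and $j$.
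\end{proof}

\subsection{The Cohen-Macaulay property and Auslander regularity}

\begin{defn}
An algebra $A$ is \emph{Cohen-Macaulay} if $j_A(M)+\GKdim M=\GKdim A$ for all non-zero f.g.\ modules $M$. It satisfies the \emph{Auslander condition} if $j_A(N)\geq i$ whenever $M$ is a f.g.\ left or right module and $N$ is a submodule of $\Ext^i_A(M,A)$. It is \emph{Auslander regular} if it satisfies the Auslander condition and has finite global dimension.
\end{defn}

\begin{prop}\label{prop: cm}
Under Hypotheses \ref{hyp: general}, $A$ is Cohen-Macaulay if and only if $B$ is, and $A$ satisfies the Auslander condition if and only if $B$ does.
\end{prop}

\begin{proof}
Let $M$ be a non-zero f.g.\ $A$-module. We use Proposition \ref{prop: functor} throughout; in particular, $F(M)$ is a non-zero f.g.\ $B$-module. If $B$ is Cohen-Macaulay, then
\[
j_A(M)+\GKdim M=j_B(F(M))+\GKdim F(M)=\GKdim B=\GKdim A.
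\]
Now let $N$ be a submodule of $\Ext^i_A(M,A)$. Then $F(N)$ is a submodule of
\[
F\big(\Ext^i_A(M,A)\big)\cong\Ext^i_B(F(M),B).
\]
If $B$ satisfies the Auslander condition, then $j_A(N)=j_B(F(N))\geq i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The Hilbert series agree by Remark \ref{rem: symmetry}. Parts (i), (ii) and (iii) are Propositions \ref{prop: noeth}, \ref{prop: as} and \ref{prop: koszul}. Parts (iv) and (v) follow from Proposition \ref{prop: cm}, together with the equality of global dimensions in Proposition \ref{prop: as}.
\end{proof}

The last remark is not needed for Theorem \ref{thm: main}. It recovers the statements about ungraded algebras in \cite[\S3.2]{Dthesis} on injective and global dimension. It also shows that, in Davies's setting, even the appeal to \cite{Berger} can be avoided.

\begin{rem}\label{rem: ungraded}
Assume only Hypotheses \ref{hyp: general}. By Proposition \ref{prop: functor}(ii), if $\Ext^i_B(-,B)$ vanishes on all modules then so does $\Ext^i_A(-,A)$. Hence $A_A$ and $B_B$ have the same injective dimension.

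Suppose also that $n$ is invertible in $k$. Define $r\colon M_n(B)\to A$ by
\[
r(b\otimes Y)=n^{-1}\tr\big(\rho(g)^{-1}Y\big)\,b\qquad(b\in B_g,\ Y\in M_n(k)).
\]
Then $r\theta=\mathrm{id}$. Moreover, $r$ is an $A$-bimodule map, because the trace is cyclic and \eqref{eq: rho} gives
\[
\mu(h,g)\rho(hg)^{-1}\rho(h)=\rho(g)^{-1}=\mu(g,h)\rho(h)\rho(gh)^{-1}.
\]
So every $A$-module $M$ is a direct summand of $M\otimes_AM_n(B)\cong F(M)\otimes_BQ$. The functor $-\otimes_BQ$ is exact and preserves projectives, since $Q$ is free on both sides. Therefore $\pdim M\leq\pdim F(M)\leq\rgldim B$. By symmetry, $A$ and $B$ have the same right global dimension, and the same holds on the left.
\end{rem}

\end{document}
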